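\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{Calabi--Yau 3-folds in codimension 4\\ from three plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of the theorems of Brown and Georgiadis on
Calabi--Yau orbifolds in codimension~4. The main construction starts from
three lines or cubics in $\P^2$, and the number of points common to all three
tells the deformation families apart.
\end{abstract}

\section{Introduction}

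We work over $\C$. By a \emph{Calabi--Yau 3-fold} we mean a normal projective
3-fold $X$ with canonical singularities, trivial canonical class and
$H^1(X,\cO_X)=0$. A subvariety of weighted projective space is
\emph{quasismooth} if its affine cone is smooth outside the vertex, and
\emph{projectively normal} if that cone is normal. Exponents denote repeated
weights or degrees, so $X_{6^9}\subset\P(1^3,3^5)$ has nine equations of
degree~6 in eight variables.

Brown and Georgiadis \cite{BG} showed that in codimension~4 one Hilbert series
can belong to several deformation families of Calabi--Yau 3-folds, as was known
for Fano 3-folds from \cite{TJ}. We reprove both of their theorems. The first
is a model case.

\begin{thm}[{\cite[Theorem~1.1]{BG}}]
\label{th!model}
Quasismooth, projectively normal Calabi--Yau 3-folds $X\subset\P(1^6,3^2)$
whose singularities are exactly $2\times\frac13(1,1,1)$ and whose Hilbert
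series is
\[
P_X(t)=\frac{1-2t^3-6t^4+6t^5+2t^6+6t^7-6t^8-2t^9+t^{12}}{(1-t)^6(1-t^3)^2}
\]
form at least two deformation families.
\end{thm}

As in \cite{BG}, families are separated by the topological Euler characteristic
$e(X)$. Isolated quotient singularities of dimension~3 are rigid \cite{Sch}, so
a flat family of projective 3-folds with only such singularities is
topologically locally trivial. Thus 3-folds with different values of $e$ lie in
different deformation families, and on no common irreducible component of a
Hilbert scheme.

\subsection{The main theorem}

Table~\ref{tab} lists the candidates of \cite{BG}. They have $h^0(\cO_X(1))=3$,
$h^0(\cO_X(2))=6$ and basket
$\cB_{n,m}=\{n\times\frac13(1,1,1),\ m\times\frac15(1,1,3)\}$.

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.2}
\[
\begin{array}{ccl|ccl}
\text{codim}&(n,m)&&\text{codim}&(n,m)&\\ \hline
1&(1,0)&X_{18}\subset\P(1^3,6,9)&3&(5,0)&X_{6^5}\subset\P(1^3,3^4)\\
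1&(2,0)&X_{12}\subset\P(1^3,3,6)&3&(3,1)&X_{6^3,8^2}\subset\P(1^3,3^3,5)\\
1&(3,0)&X_{9}\subset\P(1^3,3^2)&3&(1,2)&X_{6^2,8^2,10}\subset\P(1^3,3^2,5^2)\\
1&(0,1)&X_{16}\subset\P(1^3,5,8)&4&(6,0)&X_{6^9}\subset\P(1^3,3^5)\\
1&(1,1)&X_{11}\subset\P(1^3,3,5)&4&(4,1)&X_{6^6,8^3}\subset\P(1^3,3^4,5)\\
2&(4,0)&X_{6^2}\subset\P(1^3,3^3)&4&(2,2)&X_{6^4,8^4,10}\subset\P(1^3,3^3,5^2)\\
2&(2,1)&X_{6,8}\subset\P(1^3,3^2,5)&4&(0,3)&X_{6^3,8^3,10^3}\subset\P(1^3,3^2,5^3)\\
2&(0,2)&X_{6,10}\subset\P(1^3,3,5^2)&&&
\end{array}
\]
\caption{The fifteen candidates of \cite[Table~1]{BG}.\label{tab}}
\end{table}

\begin{thm}[{\cite[Theorem~1.2]{BG}}]
\label{th!main}
Every entry of Table~\ref{tab} is realised by a quasismooth, projectively normal
Calabi--Yau 3-fold whose singularities are exactly $\cB_{n,m}$. In
codimension~4 there are at least
\begin{enumerate}[(a)]
\setlength{\itemsep}{0pt}
\item two deformation families for $(n,m)=(6,0)$, with $e=-66,\,-48$;
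\item two for $(n,m)=(4,1)$, with $e=-82,\,-76$;
\item three for $(n,m)=(2,2)$, with $e=-110,\,-106,\,-104$;
\item two for $(n,m)=(0,3)$, with $e=-138,\,-136$.
\end{enumerate}
Within each case the families have the same Hilbert series.
\end{thm}

\subsection{Three curves in the plane}

Take $r\le3$ curves in $\P^2$ that meet pairwise transversally, of which $m$ are
lines and the rest are cubics. Each curve determines a weighted plane in
$\P(1^3,3^2)$, and the planes meet exactly where the curves do. For suitable
curves, the general hypersurface $Z$ of degree~9 through the planes is
quasismooth apart from nodes. The functions on the cone over $Z$ with poles only
along the planes then form the graded ring of a Calabi--Yau 3-fold $X$ of
codimension $r+1$.

This one construction gives nine entries of the table, including all those of
codimension 3 and~4. When $r=3$, inclusion--exclusion for the nodes gives
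\[
e(X)=(\text{a constant depending on }m)+2\tau,
\]
where $\tau$ is the number of points on all three curves. Taking the third curve
to be general, or to contain the intersection of the other two, yields two
families in each of (a)--(d). The remaining family in (c) comes from a
hypersurface $a_1a_2a_3+b_1b_2b_3=0$ of degree~11. Other values of $\tau$ raise
the bounds in (a) and (b) to eight and four families; see \S\ref{s!final}.

\subsection{Review of earlier work}

The proof in \cite{BG} imposes two planes on a complete intersection of
codimension~2 and unprojects them in turn, passing through a nodal Pfaffian
3-fold in Tom or Jerry format. The final ring is supplied by the unprojection
theorem of \cite{KM,PR}, and quasismoothness is checked using special choices of
equations and Jacobian matrices in codimension~3. Theorem~\ref{th!model}, the
entry $(3,1)$ and case~(b) are written out there, and starting configurations are
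indicated for (a), (c) and~(d). We keep their central idea, which is to vary the
incidence of the planes and to detect the change by counting nodes, following
Clemens \cite{Cl}.

Our rings are parallel unprojections, and the relations \eqref{e!rels} have the
shape found by Neves and Papadakis \cite{NP}. Reaching codimension~4 by
unprojecting three divisors in a hypersurface is an idea of Reid \cite{God}; see
also \cite[\S9]{TJ}. The equation in \S\ref{s!third} is a special case of his.
Lemma~\ref{lem!nodes} extends a standard Bertini argument for one surface, for
which see \cite[Theorem~2.1]{Kap}. Mohsin, Nazir and Qureshi \cite{MNQ} recover
case~(a), among many other examples, using the $\P^2\times\P^2$ format, Tom and
Jerry, and computer algebra.

The simplification has two sources. First, the plane curves treat (a)--(d)
together. Second, we define the ring as the functions on an open set. Its
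generators and relations are then found by subtracting principal parts, and its
smoothness is read from the local equation $aB=bA$ of a node. We need no
Pfaffians, no intermediate 3-folds, no theorem on unprojection and no computer.

\section{Planes, nodes and the proof of Theorem~\ref{th!model}}

\subsection{The starting 3-folds}
\label{s!start}

In any weighted projective space below, $\Lambda$ is the locus where all
coordinates of weight~1 vanish. Outside $\Lambda$ the space is smooth and the
forms of each positive degree have no base points. A hat denotes an affine cone.
A \emph{node} is a 3-fold hypersurface singularity with nondegenerate quadratic
part. We start from a complete intersection $Z$ of one of the types
\begin{equation}
\label{e!types}
Z_9\subset\P(1^3,3^2),\qquad Z_{11}\subset\P(1^3,3,5),\qquad Z_{3,3}\subset\P^5,
\end{equation}
with coordinates $x,y,z,u,w$ and $x,y,z,u,v$ in the first two cases.

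Modulo $(x,y,z)^2$, the equation of $Z_9$ is a binary cubic in $u,w$. So $Z_9$ is
quasismooth along $\Lambda$ exactly when the cubic has three distinct roots, and
these are then $\frac13(1,1,1)$ points. Likewise the equation of $Z_{11}$ reduces
to $\alpha u^2v+\ell(x,y,z)v^2$, with $\ell$ linear. So $Z_{11}$ is quasismooth
along $\Lambda$ exactly when $\alpha\ne0$ and $\ell\neq0$. It then meets
$\Lambda$ in the coordinate points $P_u$ and $P_v$, of types $\frac13(1,1,1)$ and
$\frac15(1,1,3)$. By Bertini's theorem outside $\Lambda$, the general member of
each type is quasismooth.

Let $e_0$ be the Euler characteristic of this general member. If the weights are
$w_i$, the equations have degrees $\delta_j$ and the orbifold points $p$ have
orders $k_p$, the orbifold Gauss--Bonnet formula \cite{Sat} reads
\[
e_0-\sum_p\Bigl(1-\frac1{k_p}\Bigr)=\int c_3
=\frac{\sum w_i^3-\sum \delta_j^3}{3}\cdot\frac{\prod \delta_j}{\prod w_i}.
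\]
For the three types \eqref{e!types} this gives $e_0=-222$, $-286$ and $-144$.

\subsection{Functions with poles along planes}

A \emph{plane of index} $k\in\{3,5\}$ is a subvariety $D=\P(1,1,k-2)$ defined by
the vanishing of all but three members of some system of homogeneous
coordinates. Two planes meet \emph{transversally} at a point outside $\Lambda$ if
their tangent spaces there intersect in zero. Let $Z$ be of a type
\eqref{e!types}, containing planes $D_1,\dots,D_r$ of indices $k_1,\dots,k_r$,
with $r\ge1$. In this subsection we assume:
\begin{quote}
$(*)$\quad $Z$ is quasismooth except at $\nu$ nodes, which lie in
$\bigcup D_i\setminus\Lambda$. Different planes meet only at nodes of $Z$, and
they do so transversally.
\end{quote}
The coordinate ring $S$ of $\wh Z$ is a normal domain, by Serre's criterion. Set
\[
R=\Gamma\bigl(\wh Z\setminus\textstyle\bigcup\wh D_i,\ \cO\bigr),
\qquad X=\Proj R.
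\]
Then $R$ is a normal graded domain. It consists of the rational functions on
$\wh Z$ with poles only along the $\wh D_i$.

Each plane $D$, with ideal $I\subset S$, provides one such function $s$. If $Z$
is a hypersurface and $I=(a,b)$, write its equation as $F=aB-bA$ and put
\[
s=A/a=B/b.
\]
If $Z=Z_{3,3}$ and $I=(a,b,c)$, write its equations as $M\cdot(a,b,c)^{T}=0$. By
Cramer's rule we may put $s=A/a=B/b=C/c$, where $A,B,C$ are the signed
$2\times2$ minors of~$M$. In both cases the degree of $s$ is the index of $D$,
and $sI\subset S$, so $s$ is regular outside~$\wh D$. By the Jacobian criterion,
the common zeros of $sI$ on $\wh D$ are the singular points of $\wh Z$ on
$\wh D$. At any other point of $\wh D$, therefore, $sI$ is the unit ideal. In
other words, \emph{$1/s$ is a local equation of $\wh D$ at each point of $\wh D$
where $\wh Z$ is smooth}.

Write $s_i$ and $I_i$ for the function and the ideal belonging to $D_i$. Let
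$T_i\subset S$ be the polynomial ring in the three coordinates of $D_i$, so that
$S=T_i\oplus I_i$.

\begin{lem}
\label{lem!ring}
We have $R=S\oplus\bigoplus_{i}\bigoplus_{l\ge1}T_is_i^l$. Thus $R$ is generated
over $S$ by $s_1,\dots,s_r$. Its ideal of relations is generated by homogeneous
relations
\begin{equation}
\label{e!rels}
s_ia=A,\qquad\quad s_is_j=f_{ij}s_i+f_{ji}s_j+g_{ij}\quad(i<j),
\end{equation}
where $a$ runs through the generators of $I_i$ and $A,f_{ij},f_{ji},g_{ij}\in S$.
\end{lem}

\begin{proof}
Suppose that $f\in R$ has a pole of order $l\ge1$ along $\wh D_i\cong\C^3$. The
restriction of $f/s_i^l$ to $\wh D_i$ is regular wherever $\wh Z$ is smooth,
because no other $\wh D_j$ passes through such a point. The omitted set has
codimension at least~2 in $\C^3$, so the restriction is a polynomial $g\in T_i$.
Subtracting $gs_i^l$ from $f$ lowers the order of the pole along $\wh D_i$ and
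does not raise the others. After finitely many steps there are no poles, and
what remains lies in $S$ by normality. The sum is direct because a nonzero
element of $T_is_i^l$ has a pole of order exactly $l$ along $\wh D_i$, and no
other pole.

Applied to $s_is_j$, which has at most simple poles along $\wh D_i$ and
$\wh D_j$, this procedure gives the second relation in \eqref{e!rels}. Replacing
a left side of \eqref{e!rels} by its right side lowers the total degree in
$s_1,\dots,s_r$. Hence these relations reduce every polynomial in the $s_i$ over
$S$ to an element of the direct sum, and so they generate all relations.
\end{proof}

In particular, the Hilbert series of $X$ is
\begin{equation}
\label{e!hilb}
P_X=P_Z+\sum_iE_{k_i},\qquad E_k=\frac{t^k}{(1-t)^2(1-t^{k-2})(1-t^k)}.
\end{equation}
The forms $A$ and $g_{ij}$ have no linear terms, since their degrees exceed the
weights in \eqref{e!types}. If $Z$ is a hypersurface, its equation
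$F=b(sa-A)-a(sb-B)$ follows from \eqref{e!rels}. In that case $X$ is defined by
the $2r+\binom r2$ equations \eqref{e!rels} alone. None is redundant, as they
have no linear terms and their quadratic parts are linearly independent.

\begin{prop}
\label{prop!X}
$X$ is a quasismooth, projectively normal Calabi--Yau 3-fold. Its singularities
are the orbifold points of $Z$ that lie on no plane, together with one point
$\frac1{k_i}(1,1,k_i-2)$ for each~$i$. Moreover
\begin{equation}
\label{e!euler}
e(X)=e_0+2\nu-2r.
\end{equation}
\end{prop}

\begin{proof}
The definition of $R$ commutes with restriction to affine open subsets of
$\wh Z$, so we may study $\pi\colon\wh X=\Spec R\to\wh Z$ locally on $\wh Z$.

\emph{Over the smooth locus.} Here $\bigcup\wh D_i$ is a Cartier divisor, so
$\pi$ is the inclusion of its complement.

\emph{Over a node $p$.} As $p\notin\Lambda$, the cone over a small affine
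neighbourhood $V\subset Z$ of $p$ is $V\times\C^*$, and we suppress the
factor~$\C^*$. Say $p\in D_1$. Then $V$ is a hypersurface $aB=bA$ in a smooth
4-fold in which $D_1=(a=b=0)$. Since $p$ is a node, $a,b,A,B$ are local
coordinates on the 4-fold. Hence
\[
U=(A=\sigma a,\ B=\sigma b)\subset V\times\C_\sigma
\]
is a smooth affine 3-fold. It is the union of a copy of $V\setminus D_1$ and the
line $L=\{p\}\times\C$.

On any other plane $D_j$ through $p$, the functions $a,b$ are local coordinates
by transversality, so $aB=bA$ forces $A/a=B/b$ to be regular on $D_j$. Thus $D_j$
lifts to a divisor in $U$ that meets $L$ in one point $\sigma_j$. The tangent
plane of $D_j$ is $(A=\sigma_ja,\ B=\sigma_jb)$, so the $\sigma_j$ are distinct.
Removing these divisors from $U$ leaves a smooth affine variety $U'$. It contains
$V\setminus\bigcup D_i$ with complement of codimension~2, so the two have the
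same regular functions. Therefore $\pi^{-1}(V)=U'$ is smooth, and the fibre over
$p$ is $\P^1$ with one point removed for each plane through~$p$.

\emph{Over the vertex.} By \eqref{e!rels} the fibre is defined by $s_is_j=0$ for
$i<j$, so it is the union of the $s_i$-axes. At a nonzero point of the
$s_i$-axis, differentiating \eqref{e!rels} gives $da=0$ for each generator $a$ of
$I_i$, and eliminates $ds_j$ for each $j\ne i$. The cotangent space is thus
spanned by the differentials of $s_i$ and of the three coordinates of $D_i$.
Since $\wh X$ is irreducible of dimension~4, it is smooth there, and the
corresponding point $P_i\in X$ has type $\frac1{k_i}(1,1,k_i-2)$.

This proves that $X$ is quasismooth with the stated singularities. They are
Gorenstein quotient singularities, hence canonical. Outside finitely many curves
and points, $X$ coincides with $Z\setminus\bigcup D_i$, so $K_X=0$ by adjunction
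on~$Z$. As $X$ and $Z$ are birational and have rational singularities,
$h^1(\cO_X)=h^1(\cO_Z)=0$.

By the first two cases, the fibre of $X\setminus\{P_1,\dots,P_r\}\to Z$ over $p$
has Euler characteristic $1-\#\{i:p\in D_i\}$, increased by~1 if $p$ is a node.
Since $e(D_i)=3$, additivity gives $e(X)-r=e(Z)-3r+\nu$. Finally, a general small
perturbation of the equations of $Z$ replaces a contractible neighbourhood of
each node by a Milnor fibre homotopic to $S^3$, and leaves the topology unchanged
elsewhere. So $e(Z)=e_0+\nu$, which proves~\eqref{e!euler}.
\end{proof}

\subsection{Hypersurfaces through planes}

Let $W=\P(1^3,3^2)$ and $d=9$, or let $W\subset\P^5$ be a smooth cubic and $d=3$.

\begin{lem}
\label{lem!nodes}
Let $D_1,\dots,D_r\subset W$ be planes, any two of which meet only outside
$\Lambda$ and transversally. Suppose that the product of their ideals is
generated in degrees $\le d$. Let $\cL$ be the linear system on $W$ of forms of
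degree $d$ vanishing on all the planes. Suppose also that at each point lying on
three or more planes, some member of $\cL$ has a node.

Then outside $\Lambda$ the general member of $\cL$ is smooth except for finitely
many nodes. These lie on the planes, and include all points where two planes
meet.
\end{lem}

\begin{proof}
We work on $W\setminus\Lambda$. There the degree $d$ part of the product ideal
generates the product ideal sheaf, as one sees by multiplying generators by
powers of the coordinates of weight~1. In particular the general $F\in\cL$ is
smooth away from the planes, by Bertini's theorem.

Along $D_i$, the differential $dF$ is a section of the twisted conormal bundle
$N^\vee_{D_i/W}(d)$, of rank~2. Away from the other planes these sections
generate the bundle, so the general one has only simple zeros there. In local
terms $D_i=(a=b=0)$, $F=aB-bA$ and $dF=B\,da-A\,db$. At a simple zero $a,b,A,B$
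are local coordinates, so $F$ has a node.

At the finitely many points where planes meet, every member of $\cL$ is singular,
so having a node is an open condition. It is enough to find one member with a
node at each such point. For a point on three or more planes this is assumed. At
a point on just two, choose local coordinates in which they are $(a=b=0)$ and
$(a'=b'=0)$. Since $\cL$ generates $(a,b)(a',b')$, some member has quadratic part
$aa'+bb'$.
\end{proof}

\subsection{Two planes in the Fermat cubic}

\begin{proof}[Proof of Theorem~\ref{th!model}]
Let $W=(x_0^3+\dots+x_5^3=0)$ and let $\omega$ be a primitive cube root of~1. For
$\zeta\in\{\omega,1\}$, the cubic $W$ contains the planes
\begin{align*}
D_1&=(x_0+x_1=x_2+x_3=x_4+x_5=0),\\
D_2&=(x_0+\omega x_1=x_2+\omega x_3=x_4+\zeta x_5=0).
\end{align*}
They are disjoint if $\zeta=\omega$, and meet transversally in one point if
$\zeta=1$. Lemma~\ref{lem!nodes} gives $Z_{3,3}\subset W$ satisfying $(*)$. From
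the exact sequence $0\to\cO\to\cO(2)^3\to N^\vee_{D_i/W}(3)\to0$, each plane
carries $c_2(N^\vee_{D_i/W}(3))=12$ nodes, so $\nu=24$ or~$23$.
Proposition~\ref{prop!X} gives $X\subset\P(1^6,3^2)$ with the required
singularities and with $e(X)=-100$ or $-102$. In both cases \eqref{e!hilb} gives
$P_X=(1-t^3)^2/(1-t)^6+2E_3$, which is the stated series.
\end{proof}

\section{Calabi--Yau 3-folds in codimension at most 3}

\subsection{Six complete intersections}

We begin the proof of Theorem~\ref{th!main}. The entries $X_9$ and $X_{11}$ were
treated in \S\ref{s!start}. Four more are as follows. Here $h_d$ is a general
form of degree $d$ in $x,y,z$, and the other coordinates are in alphabetical
order.
\[
\begin{array}{lll}
&\text{equations}&X\cap\Lambda\\ \hline
X_{18}\subset\P(1^3,6,9)&w^2+v^3+h_{18}&\text{one point}\\
X_{12}\subset\P(1^3,3,6)&w^2+v^4+h_{12}&\text{two points}\\
X_{16}\subset\P(1^3,5,8)&w^2+xv^3+h_{16}&P_v\\
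X_{6,10}\subset\P(1^3,3,5^2)&u^2+xv+yw+h_6,\ \ vw+h_{10}&P_v,\ P_w
\end{array}
\]
Bertini's theorem gives smoothness outside $\Lambda$. In the first two rows the
listed points have stabiliser of order~3 and orbifold coordinates $x,y,z$. In the
last two they have stabiliser of order~5, and orbifold coordinates $(y,z,w)$,
$(y,z,u)$ and $(x,z,u)$ respectively. So these complete intersections are
quasismooth with the required baskets. They are projectively normal by Serre's
criterion, and Calabi--Yau by adjunction.

\subsection{From plane curves to planes}
\label{s!curves}

Identify $\P^2$ with $(u=w=0)\subset\P(1^3,3^2)$. Let $1\le r\le3$, and let
$C_i=(\beta_i=0)\subset\P^2$, for $i\le r$, be curves that meet pairwise
transversally. Assume that their degrees are $d_i=1$ for $i\le m$ and $d_i=3$ for
$i>m$. Put
\[
a_1=u,\quad a_2=w,\quad a_3=u+w,\qquad
b_i=\begin{cases}\beta_i&\text{if }d_i=1,\\ \beta_i+a_{i+1}&\text{if }d_i=3,\end{cases}
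\]
where $a_4=a_1$. Let $D_i$ be defined by $I_i=(a_i,b_i)\subset\C[x,y,z,u,w]$. A
line gives a plane of index~5, which meets $\Lambda$ in the point $a_i=0$. A
cubic gives a plane of index~3 disjoint from $\Lambda$. For $i\ne j$ we have
\begin{equation}
\label{e!sum}
I_i+I_j=(u,w,\beta_i,\beta_j).
\end{equation}
So $D_i\cap D_j=C_i\cap C_j$ as schemes, and the two planes meet transversally in
$d_id_j$ points outside~$\Lambda$.

Call the curves \emph{admissible} if, at each point lying on three of them, some
form of degree~9 in $\bigcap I_i$ has a node. This holds trivially when there is
no such point, and in particular when $r\le2$.

\begin{prop}
\label{prop!curves}
For admissible curves, the general $Z_9$ containing $D_1,\dots,D_r$ satisfies
$(*)$. The resulting $X\subset\P(1^3,3^{2+r-m},5^m)$ realises the entry
$(n,m)=(3+r-2m,\,m)$ of Table~\ref{tab}.
\end{prop}

\begin{proof}
The form $uw(u+w)$ lies in every $I_i$ and has distinct roots on $\Lambda$, so
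the general $Z_9$ is quasismooth along $\Lambda$. The product of the $I_i$ is
generated in degrees $\le3r\le9$, so Lemma~\ref{lem!nodes} gives the rest
of~$(*)$.

Of the three $\frac13(1,1,1)$ points of $Z_9$, exactly $3-m$ lie on no plane. By
Proposition~\ref{prop!X} the planes add $r-m$ points $\frac13(1,1,1)$ and $m$
points $\frac15(1,1,3)$. The equations \eqref{e!rels} have degrees $6,6$ for each
cubic and $6,8$ for each line. Each pair of curves adds one equation, of degree
$6$, $8$ or $10$ according as the pair contains $0$, $1$ or $2$ lines. These are
the degrees in the table.
\end{proof}

Taking $r=1$ gives the entries $(4,0)$ and $(2,1)$. Taking $r=2$ gives $(5,0)$,
$(3,1)$ and $(1,2)$. This completes codimensions 1, 2 and~3.

\section{Calabi--Yau 3-folds in codimension 4}

\subsection{Two families in every case}

Now let $r=3$ and $\tau=\#(C_1\cap C_2\cap C_3)$. General curves have $\tau=0$
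and are admissible. For a second configuration, keep $C_1$ and $C_2$ general and
set
\begin{equation}
\label{e!pencil}
\beta_3=q_1\beta_1+q_2\beta_2,
\end{equation}
with $q_i(x,y,z)$ general of degree $d_3-d_i\ge0$. On $C_1$ this restricts to
$q_2\beta_2$, which has simple zeros, and similarly on $C_2$. So the curves still
meet pairwise transversally, and now $\tau=d_1d_2$.

\begin{lem}
\label{lem!triple}
The curves given by \eqref{e!pencil} are admissible.
\end{lem}

\begin{proof}
We have $a_3=a_1+a_2$, and by \eqref{e!sum} we can write $b_3=b'+b''$ with
homogeneous $b'\in I_1$ and $b''\in I_2$. The form
\[
Q=a_1b''-a_2b'=a_1b_3-a_3b'
\]
lies in $I_1\cap I_2\cap I_3$ and has degree at most~6.

Let $p$ be a point of all three planes. By transversality,
$I_2+I_3=I_2+(a_1,b')$ generates the maximal ideal at $p$. So $a_1,b'$ have
independent differentials, and are local equations for $D_1$. In the same way
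$a_2,b''$ are local equations for $D_2$. Since $D_1$ and $D_2$ are transversal,
the four functions are local coordinates, and $Q$ has a node at~$p$. Multiplying
$Q$ by a power of a linear form that is nonzero at $p$ brings its degree up to~9.
\end{proof}

It remains to count nodes. Write the equation of $Z_9$ as $a_iB_i-b_iA_i$. The
nodes on $D_i$ are the points $A_i=B_i=0$, and they are simple solutions lying
outside $\Lambda$. By B\'ezout's theorem their number is $\nu_i=6\cdot6=36$ if
$D_i=\P^2$, and $\nu_i=8\cdot6/3=16$ if $D_i=\P(1,1,3)$. Inclusion--exclusion and
\eqref{e!euler} give
\begin{equation}
\label{e!tau}
\nu=\sum_i\nu_i-\sum_{i<j}d_id_j+\tau,\qquad e(X)=2\nu-228.
\end{equation}
For our two configurations the values are:
\[
\begin{array}{ccccc}
\text{case}&(d_1,d_2,d_3)&\nu&\tau&e(X)\\ \hline
\text{(a)}&(3,3,3)&81+\tau&0,\ 9&-66,\ -48\\
\text{(b)}&(1,3,3)&73+\tau&0,\ 3&-82,\ -76\\
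\text{(c)}&(1,1,3)&61+\tau&0,\ 1&-106,\ -104\\
\text{(d)}&(1,1,1)&45+\tau&0,\ 1&-138,\ -136
\end{array}
\]
By \eqref{e!hilb} the Hilbert series does not depend on $\tau$. With
Proposition~\ref{prop!curves}, this proves (a), (b) and (d), and gives two of the
families in~(c).

\subsection{The third family in case (c)}
\label{s!third}

On $\P(1^3,3,5)$ take general forms $a_1,a_2,a_3$ of degrees $3,3,5$ and
$b_1,b_2,b_3$ of degrees $5,5,1$, and put
\[
Z_{11}=(a_1a_2a_3+b_1b_2b_3=0),\qquad D_i=(a_i=b_i=0).
\]
The equation contains $u^2v$ and $b_3v^2$, so $Z_{11}$ is quasismooth along
$\Lambda$. The planes $D_1,D_2$ have index~3 and miss $\Lambda$. The plane $D_3$
has index~5 and meets $\Lambda$ only in~$P_u$.

Outside $\Lambda$, Bertini's theorem shows that the six forms define a simple
normal crossing divisor. Applied to the pencil spanned by $a_1a_2a_3$ and
$b_1b_2b_3$, it also shows that $Z_{11}$ is smooth unless both products vanish.
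Where they both vanish, they are units times squarefree monomials in disjoint
sets of local coordinates. If either monomial has degree~1, then $Z_{11}$ is
smooth. Otherwise exactly two $a_i$ and two $b_j$ vanish, and the point is a
node. Such a node lies on a plane, because any two 2-element subsets of
$\{1,2,3\}$ intersect. Normal crossing also shows that the planes meet
transversally, at nodes. Hence $(*)$ holds.

On $\Lambda$, the vanishing of two $a_i$ forces $u=0$ and that of two $b_j$ forces
$v=0$, so these cannot happen together. B\'ezout's theorem therefore gives
\[
\nu=\frac{(9+15+15)(25+5+5)}{3\cdot5}=91,\qquad e(X)=-286+182-6=-110.
\]
By Proposition~\ref{prop!X}, the singularities of $X\subset\P(1^3,3^3,5^2)$ are
$P_v$ and the three new points, which make up $\cB_{2,2}$. The equations
\eqref{e!rels} have degrees $6,8$; $6,8$; $10,6$ for the three planes and $6,8,8$
for the three pairs, as required. Finally,
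\[
P_{Z_{11}}+E_3=\frac{(1-t^6)(1-t^8)}{(1-t)^3(1-t^3)^2(1-t^5)}=P_{Z_9}+E_5.
\]
Adding $E_3+E_5$ to both sides shows that $X$ has the Hilbert series of the other
two families in~(c). This completes the proof of Theorem~\ref{th!main}.\qed

\section{Final remarks}
\label{s!final}

Two of the calculations can be compared with earlier ones. The $\P^2\times\P^2$
family in case~(a) has $h^{1,1}=2$ and $h^{2,1}=35$ by \cite[Table~1, no.~16]{MNQ},
which gives our value $e=-66$. In case~(b) the two node counts of \cite[\S4]{BG}
differ by~3, as ours do.

So far we have used only the extreme values of $\tau$. Intermediate values give
further families.

\begin{prop}
There are at least eight deformation families in case~(a) of
Theorem~\ref{th!main}, and at least four in case~(b).
\end{prop}

\begin{proof}
Take $C_1,C_2$ general and split $C_1\cap C_2=\Gamma\sqcup\Gamma'$ with
$\#\Gamma=\tau$, where $2\le\tau\le7$ in case~(a) and $1\le\tau\le2$ in case~(b).
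The cubics through $\Gamma$ cut out a complete residual linear system on each of
$C_1$ and $C_2$. It has no base points, since either the curve is a line, or it
has genus~1 and the degree is at least~2. So a general cubic $C_3$ through
$\Gamma$ is transversal to $C_1$ and $C_2$ and misses~$\Gamma'$. Likewise a
general cubic form $g$ vanishing on $\Gamma'$ has no zero on~$\Gamma$.

By Max Noether's theorem $g\beta_3\in(\beta_1,\beta_2)$, so $gb_3\in I_1+I_2$.
Near $\Gamma$ the ideal $I_3$ is generated by $a_3$ and $gb_3$. The proof of
Lemma~\ref{lem!triple} thus applies with $gb_3$ in place of $b_3$, and now $Q$ has
degree~9. Hence the curves are admissible. By \eqref{e!tau}, each of
$\tau=0,2,3,\dots,7,9$ in case~(a), and each of $\tau=0,1,2,3$ in case~(b), gives
a different Euler characteristic.
\end{proof}

We do not claim that these families are all the components in any of the four
cases.

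\end{document}
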